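# Self-dual cuspidal representations: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adler and Mishra on self-dual cuspidal representations of finite reductive groups. One construction serves all isogeny classes. For classical groups it comes down to comparing the gaps between points on a circle. The original statement fails for $\mathrm{SU}_6(2)$ and $\mathrm{SU}_9(2)$, and we determine exactly when it holds. We also reprove and correct the consequences for local fields. In residue characteristic 2, we show that every connected reductive group has a self-dual supercuspidal representation.

## 1. Results

Let $G$ be a connected reductive group over $k=\mathbb F_q$, or over a nonarchimedean local field $F$ with residue field $k$. Let $p$ be the characteristic of $k$. Cuspidal and supercuspidal representations are complex and irreducible. A *DL representation* of $G(k)$ is a cuspidal representation $\pm R_T^G(\theta)$, with $T$ elliptic and $\theta$ in general position.

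A *factor* of $G$ is an almost simple factor over the base field. It is isogenous to the Weil restriction of an absolutely almost simple group $H$ over a finite extension $E$. Its *type* is that of $H$. A number in parentheses gives the order of $E$, or of its residue field. Over $F$, the symbol ${}^2A_n$ refers to the unramified quadratic extension of $E$.

### Previous results

The existence of cuspidal representations is folklore; see [DOR, Prop. 7.1.4], and [BP] for local fields. Self-duality for general linear groups and division algebras was studied in [A] and [P]. The general result is due to Adler and Mishra [AM], and I know of no other proof of it.

Their main theorem [AM, Thms. 7.2, 7.3] says that $G(k)$ always has a cuspidal representation, and has a DL representation if no factor has type ${}^2A_2(2)$. It goes on to exclude factors of types
$${}^2A_2(r)\ (r\le4),\qquad {}^2A_3(r)\ (r=2,3,5),\qquad {}^2A_4(r)\ (r\le5),$$
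and asserts that the following are then equivalent:

- (i) $G(k)$ has a self-dual cuspidal representation;
- (ii) $G(k)$ has a self-dual DL representation;
- (iii) $G$ has no factor of type $A_n$ with $n$ even.

The implication (iii)⇒(ii) is false for certain groups over $\mathbb F_2$. Theorem 1 contains every true instance of their theorem and identifies the false ones.

### Statements

Put
$$\mathcal E=\{{}^2A_3(2),\ {}^2A_3(3),\ {}^2A_3(5),\ {}^2A_4(2),\ {}^2A_4(3)\}.$$
For $G$ over $k$, let $G^\flat$ be the quotient of $G$ by its maximal central torus and all factors of types other than ${}^2A_5(2)$ and ${}^2A_8(2)$. In particular, $G^\flat=1$ if $q>2$.

**Theorem 1.** *Let $G$ be defined over $k$.*

1. *$G(k)$ has a cuspidal representation. It has a DL representation if no factor has type ${}^2A_2(2)$.*
2. *If some factor has type $A_n$ with $n$ even, then $G(k)$ has no self-dual cuspidal representation.*
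3. *If there is no such factor, and no factor with type in $\mathcal E$, then $G(k)$ has a self-dual cuspidal representation.*
4. *In case (3), suppose also that no factor has type ${}^2A_2(2)$ or ${}^2A_4(4)$. Then $G(k)$ has a self-dual DL representation if and only if the centre of $G^\flat$ has order prime to 3.*

**Theorem 2.** *Let $G$ be defined over $F$.*

1. *$G(F)$ has a depth-zero supercuspidal representation. It has a regular one if no factor has type ${}^2A_2(2)$.*
2. *If $p$ is odd and some isotropic factor has type $A_n$ with $n$ even, then $G(F)$ has no self-dual supercuspidal representation.*
3. *Let $G$ be quasi-split, with no factor of type $A_n$ ($n$ even), ${}^2A_2(2)$ or ${}^2A_5(2)$, and none with type in $\mathcal E$. If $q=3$, suppose that $G$ is unramified, or simply connected, or has no factor of $F^{\rm ur}$-rank one. Then $G(F)$ has a self-dual regular depth-zero supercuspidal representation.*
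4. *If $p=2$, then $G(F)$ has a self-dual supercuspidal representation.*

Parts (1) and (2) of Theorem 2 are results of [AM]. Part (4) removes the restrictions in [AM, Thm. 8.13].

Part (3) replaces [AM, Thm. 8.12(b)]. That theorem allows all inner forms, the type ${}^2A_5(2)$, and all groups with $q=3$, subject to a hypothesis on tori. Section 8 shows that it is false in each of these three respects. I do not classify the groups outside (3) for which its conclusion holds.

### What is simpler

The proof in [AM, §§2–7] passes from simply connected to semisimple to reductive groups. It tracks the orders of characters through isogenies and treats many small groups separately. Three observations replace this.

- We require rationality and self-duality modulo the root lattice, and general position modulo the weight lattice. A solution then works for every isogeny class, and solutions for different factors can be added.
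- For classical groups we use the fractions $q^i/(q^m+1)$ instead of primitive prime divisors. One gap count then proves general position.
- The remaining type $A_1(3)$ is handled by choosing a minimal lattice vector.

We still use the classification of root systems. The use of primitive prime divisors for exceptional groups follows [DOR] and [AM]. Parity arguments and several of our tori also appear in [AM]. So do the sets $I_r$ below, which are credited there to D. Prasad. No result of [AM] is used.

## 2. Deligne–Lusztig characters

Let $G$ be defined over $k$, with character lattice $X$ and Weyl group $W$. Let $V\subset X\otimes\mathbb Q$ be the span of the roots, and let $Q\subset P\subset V$ be the root and weight lattices. Write the Frobenius action on $X$ as $q\sigma^{-1}$, with $\sigma$ of finite order.

We use the standard parametrization [C, Ch. 3], [DL, §5]. Up to conjugacy, the maximal $k$-tori are the $T_\phi$ with $\phi\in W\sigma$. The rational Weyl group of $T_\phi$ is the centralizer $W^\phi$. The torus is elliptic when $\phi$ fixes no nonzero vector of $V$; we then call $\phi$ elliptic. The characters of $T_\phi(k)$ correspond to the $x\in X\otimes\mathbb Q$, taken modulo $X$, with $(q-\phi)x\in X$.

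Call $x$ *nonsingular* if $\langle x,\alpha^\vee\rangle\notin\mathbb Z$ for every root $\alpha$. Let $R(\phi,x)$ be the Deligne–Lusztig virtual character, signed to have positive degree. It depends only on the $W^\phi$-orbit of $x$ modulo $X$, and its dual is $R(\phi,-x)$. We need two further facts.

**(DL1)** We have $\langle R(\phi,x),R(\phi,y)\rangle=\#\{w\in W^\phi: wx-y\in X\}$ [DL, Thm. 6.8].

**(DL2)** If $x$ is in general position, meaning that its stabilizer modulo $X$ in $W^\phi$ is trivial, then $x$ is nonsingular. If $x$ is nonsingular and $\phi$ is elliptic, then $R(\phi,x)$ is a sum of cuspidal representations [DL, Cor. 5.18, Thm. 8.3].

**Definition.** A *datum* is a pair $(\phi,x)$ with $\phi\in W\sigma$ elliptic, $x\in V$ nonsingular, and $(q-\phi)x\in Q$. Put
$$\Gamma=\{w\in W^\phi: wx-x\in P\}.$$
The datum is *free* if $\Gamma=1$. It is *real* if $ux+x\in Q$ for some $u\in W^\phi$.

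These notions do not involve $X$. If $\Gamma=1$, nonsingularity is automatic, by (DL2) for the simply connected group.

## 3. Construction of data

A *period* of a finite set $\Sigma\subset\mathbb Q/\mathbb Z$ is an element $t$ with $\Sigma+t=\Sigma$. If $\Sigma$ has a period of order $r$, then the number of gaps of any given length between consecutive points is divisible by $r$. Put
$$\Sigma_m=\Big\{\pm\frac{q^i}{q^m+1}:0\le i<m\Big\}.$$
This set has $2m$ elements, each of order $q^m+1$. They form one cycle under multiplication by $q$.

**Lemma 3.** *$\Sigma_m$ has no nonzero period unless $(q,m)=(3,1)$ or $(2,3)$.*

*Proof.* In units of $1/(q^m+1)$, the gaps are
$$2,\qquad (q-2)q^{m-1}+1,\qquad (q-1)q^i\ \text{ twice for each }0\le i\le m-2.$$
If $q\ge3$ and $(q,m)\neq(3,1)$, the second gap is strictly the longest. If $q=2$, every period has odd order, while the longest gap occurs at most twice unless $m=3$. ∎

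**Proposition 4.** *Let $G$ be almost simple over $k$, not of type $A_1(3)$.*

*(a) There is a free datum, unless the type is ${}^2A_2(2)$.*

*(b) If the type is neither $A_n$ with $n$ even nor in $\mathcal E$, there is a real datum with*
$$|\Gamma|=\begin{cases}3&\text{for }{}^2A_2(2),\ {}^2A_5(2),\ {}^2A_8(2),\\5&\text{for }{}^2A_4(4),\\1&\text{otherwise.}\end{cases}$$

*Proof.* We first reduce to irreducible root systems. Suppose $\sigma$ permutes $d$ components cyclically. Let $(w\sigma^d,x')$ be a datum for one component, with parameter $q^d$. Put $\phi=w\sigma$ and
$$x=\sum_{j=0}^{d-1}q^{d-1-j}\phi^jx'.$$
Then $\phi$ is elliptic and $(q-\phi)x=(q^d-w\sigma^d)x'\in Q$. The vector $x$ is nonsingular, since the denominators of $x'$ are prime to $q$. Restriction to the chosen component identifies the two centralizers, and preserves $\Gamma$ and reality. So we may assume $d=1$.

**Type A: reduction to subsets of the circle.** Here $V$ is the sum-zero subspace of $\mathbb Q^n$ and $Q=V\cap\mathbb Z^n$. The lattice $P$ consists of the vectors in $V$ whose coordinates are all congruent modulo $\mathbb Z$. We have $W\sigma=\epsilon S_n$, with $\epsilon=1$ for $A_{n-1}$ and $\epsilon=-1$ for ${}^2A_{n-1}$.

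Let $\Sigma\subset\mathbb Q/\mathbb Z$ have $n$ elements and sum zero. Suppose multiplication by $\epsilon q$ permutes $\Sigma$, in one cycle if $\epsilon=1$, and in cycles of odd length if $\epsilon=-1$. List representatives of $\Sigma$ as a vector $x\in V$. Then $\epsilon qx\equiv vx \pmod Q$ for a permutation $v$ with these cycle lengths, so $(\epsilon v,x)$ is a datum.

The group $W^\phi$ consists of the permutations of $\Sigma$ that commute with multiplication by $\epsilon q$. Hence the datum is real if $\Sigma=-\Sigma$, and
$$\Gamma\cong\{\text{periods }t\text{ of }\Sigma\text{ with }\epsilon qt=t\}.\tag{1}$$

**Type $A_{n-1}$.** If $n=2m$, take $\Sigma=\Sigma_m$. This is real. It is free by Lemma 3, noting that for $q=2$ the condition $qt=t$ already forces $t=0$.

If $n\ge3$ is odd, take $\Sigma=\{q^i/N:0\le i<n\}$, where $N=1+q+\dots+q^{n-1}$. Of its $n$ gaps, $n-1$ have the distinct lengths $(q-1)q^i/N$. Some length therefore occurs only once, so the datum is free.

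**Type ${}^2A_{n-1}$, $n\ge3$.** Put $e=1/(q+1)$. The fixed points of multiplication by $-q$ are the multiples of $e$. A period as in (1) preserves both the fixed part of $\Sigma$ and its complement. For odd $m$, the set
$$O_m=\{(-q)^i/(q^m+1):0\le i<m\}$$
is a cycle of length $m$ with sum $e$, and $\Sigma_m=O_m\sqcup(-O_m)$.

For (a) with $n\ge4$, take $O_{n-1}\cup\{-e\}$ if $n$ is even, and $O_{n-2}\cup\{-e,0\}$ if $n$ is odd. The fixed part has no nonzero period. The case $n=3$ follows from (b).

For (b), let $I_r$ consist of $\pm e,\dots,\pm\lfloor r/2\rfloor e$, together with $0$ if $r$ is odd. We use $r\le3$ for all $q$, and $r=4,5$ only for $q\ge4$, so $|I_r|=r$. In units of $e$, the gaps of $I_2,\dots,I_5$ are
$$(2,q-1),\quad(1,1,q-1),\quad(1,2,1,q-3),\quad(1,1,1,1,q-3).$$

If $n\le5$, take $\Sigma=I_n$. Outside $\mathcal E$, nonzero periods occur only for $(n,q)=(3,2)$ and $(5,4)$, and then $|\Gamma|=n$.

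If $n\ge6$, write $n=2m+r$ with $m\ge3$ odd and $0\le r\le3$. Take $\Sigma=\Sigma_m\cup I_r$. By Lemma 3 and the gaps above, $\Gamma\ne1$ forces $(q,m)=(2,3)$ and $r\in\{0,3\}$. In these two cases $n=6$ or $9$, and $|\Gamma|=3$.

**Types B, C, D.** Put
$$\nu_m(y_1,\dots,y_m)=(y_2,\dots,y_m,-y_1),\qquad b_m=\frac{(1,q,\dots,q^{m-1})}{q^m+1}.$$
Then $\nu_m^m=-1$ and $(q-\nu_m)b_m=(0,\dots,0,1)$.

In the usual coordinates, $Q=\mathbb Z^n$ in type B. In types C and D, it consists of the integer vectors with even sum. We have $P=\mathbb Z^n$ in type C, and $P=\mathbb Z^n\cup(\frac12+\mathbb Z)^n$ otherwise. Choose:

| Type | $\phi$ | $x$ |
|---|---|---|
| $B_n$, $n\ge2$ | $\nu_n$ | $b_n$ |
| $C_n$, $n\ge3$ | $\nu_n$ | $2b_n$ |
| $D_n$, $n\ge4$ | $\nu_{n-1}\oplus\nu_1$ | $(2b_{n-1},0)$ |
| ${}^2D_n$, $n\ge4$ | $\nu_{n-2}\oplus\nu_1\oplus\nu_1$ | $(b_{n-2},b_1,0)$ |

In each row, $\phi\in W\sigma$ is elliptic and $(q-\phi)x\in Q$. For reality, take $u=-1$ in types B and C, and $u=\mathrm{diag}(-1,\dots,-1,(-1)^{n-1})$ in type D.

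For $m\ge2$, the number $\frac12$ is not a period of $\Sigma_m$. This follows from Lemma 3 for odd $q$, and from the odd denominators for even $q$. Consequently no two points of $\Sigma_m$ differ by $\frac12$. Otherwise $q$ would be odd, and multiplying by powers of $q$ would make $\frac12$ a period. Thus $2\Sigma_m$ also has $2m$ elements.

In every row, then, the nonzero coordinates of $x$ and their negatives are pairwise distinct modulo $\mathbb Z$. In particular, none is congruent to $0$ or $\frac12$. So $wx-x\in\mathbb Z^n$ forces $w=1$, because a single sign change does not lie in $W(D_n)$.

Finally, suppose $wx-x\in(\frac12+\mathbb Z)^n$. In type B this makes $\frac12$ a period of $\Sigma_n$. In type D, the zero coordinate forces some coordinate to be congruent to $\frac12$. Both are impossible, so the data are free.

**Exceptional types.** For $G_2,{}^3D_4,F_4,E_6,E_7,E_8$, let $c\in W\sigma$ be a Coxeter element, twisted in type ${}^3D_4$. Its order $h$ is $6,12,12,12,18,30$, respectively. It is elliptic, it has a primitive $h$-th root of unity as an eigenvalue, and its centralizer in $W$ is $W\cap\langle c\rangle$ [S, §7, especially Thm. 7.6]. This centralizer contains $c^{h/2}$. For ${}^2E_6$, use the same $c$ as for $E_6$.

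Put $\phi=\epsilon c$, where $\epsilon=-1$ for $G_2$ and ${}^2E_6$, and $\epsilon=1$ otherwise. In those two cases $W\sigma=-W$, and $c$ has characteristic polynomial $\Phi_6$ or $\Phi_3\Phi_{12}$. So $\phi\in W\sigma$ is always elliptic. Let $d=3$ for $G_2$ and $d=h$ otherwise. Then $\Phi_d$ divides the characteristic polynomial of $\phi$.

Since $d>2$ and $d\ne6$, Zsigmondy's theorem [Z] gives a prime $\ell$ modulo which $q$ has order $d$. Then $\ell>3$, and $\epsilon q$ has order $h$ modulo $\ell$. As $\ell$ divides $\det(q-\phi)$, there is $x\in\ell^{-1}Q\setminus Q$ with $(q-\phi)x\in Q$.

This $x$ has order $\ell$ modulo $P$, since $[P:Q]\le4$. Also $c^jx\equiv(\epsilon q)^jx\pmod Q$. Hence $\Gamma=1$ and $c^{h/2}x\equiv-x \pmod Q$. ∎

## 4. Existence over finite fields

Write $V=V_0\oplus V_1\oplus\dots\oplus V_s$. Here $V_0$ collects all factors of type $A_1(3)$, and each other $V_i$ belongs to one remaining factor. For $i\ge1$, choose a datum $(\phi_i,x_i)$ from Proposition 4, with group $\Gamma_i$.

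Let $\alpha_1,\dots,\alpha_r$ be the simple roots in $V_0$. Consider the $\lambda\in X\cap V_0$ whose integer coordinates $\langle\lambda,\alpha_j^\vee\rangle$ are all positive; $\sum\alpha_j$ is one. Choose such a $\lambda$ with the least coordinate sum. Put $\phi_0=-1$ and $x_0=\lambda/4$, so that $(q-\phi_0)x_0=\lambda$.

If $w\ne1$ lies in the Weyl group $\{\pm1\}^r$ of $V_0$, then $\lambda-(x_0-wx_0)$ is obtained from $\lambda$ by halving some coordinates. By minimality,
$$wx_0-x_0\notin X.\tag{2}$$
Taking $w$ to be a reflection shows that $x_0$ is nonsingular in $V_0$.

Let $\phi\in W\sigma$ restrict to $\phi_i$ on each $V_i$. Put $x=\sum_{i\ge0}x_i$ and $R=R(\phi,x)$. By (DL2), $R$ is a sum of cuspidal representations.

Let $\Delta$ be the stabilizer of $x$ modulo $X$ in $W^\phi$. The projection of $X$ to $V_i$ lies in the weight lattice, so restriction gives a homomorphism $\Delta\to\prod_{i\ge1}\Gamma_i$. It is injective by (2). By (DL1),
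$$\langle R,R\rangle=|\Delta|\quad\text{divides}\quad\prod_{i\ge1}|\Gamma_i|.\tag{3}$$
Every factor with $i\ge1$ has a datum, and $R$ is irreducible if all the data are free. This proves Theorem 1(1).

Now use the real data of Proposition 4(b). Since $-1$ lies in the Weyl group of $V_0$, the character $R$ is self-dual. By (3), $\langle R,R\rangle$ is odd. Constituents that are not self-dual come in pairs with equal multiplicities, so some constituent is self-dual. This proves Theorem 1(3).

Under the assumptions of Theorem 1(4), if $G^\flat=1$, these data are also free. Then $R$ is a self-dual DL representation. The case $G^\flat\ne1$ is treated in Section 6.

## 5. Nonexistence

We prove part (2) of both theorems together, using Clifford theory for a central isogeny:

- An irreducible unitary representation restricts to a finite sum of conjugate irreducible representations.
- Every irreducible unitary representation trivial on the kernel occurs in such a restriction. The representation above it is unique up to twisting by a character of the cokernel on rational points.

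For local fields of any characteristic, see [LS, Prop. 4.1.3]. Both operations preserve cuspidality, because a central isogeny identifies the unipotent radicals of parabolic subgroups.

The simply connected cover of the given factor has group of points $H=\mathrm{SL}_m(D)$. Here $D$ is a central division algebra over $E$, $m>1$, and $N=m\deg D$ is odd. Put $\bar H=\mathrm{PGL}_m(D)$. The cokernel $A=E^\times/E^{\times N}$ of $H\to\bar H$ is abelian of odd exponent.

Suppose $\pi$ is a self-dual cuspidal or supercuspidal representation. Its central character has order at most 2, so it is unitary. Restrict $\pi$ to the product of the maximal central torus and $G_{\rm sc}$, and then to $H$. The isomorphism classes that occur form a finite orbit under a subgroup of $A$, so their number is odd. Duality permutes them and therefore fixes one, say $\rho$.

The centre of $H$ has odd order, so $\rho$ is trivial on it. Choose an irreducible representation $\tau$ of $\bar H$ above $\rho$. Then $\tau^\vee\cong\tau\otimes\chi$ for a character $\chi$ of $A$. Write $\chi=\eta^2$ with $\eta$ a character of $A$. Now $\tau\otimes\eta$ is a self-dual cuspidal or supercuspidal representation of $\bar H$. We show that none exists.

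*Finite case.* Cuspidal representations of $\mathrm{GL}_N(E)$ correspond, compatibly with duality, to free Galois orbits of characters $\theta$ of $E_N^\times$, where $[E_N:E]=N$ [Gr]. An orbit of odd size that is stable under inversion contains a character with $\theta^2=1$. Such a character is Galois invariant, contradicting $N>1$.

*Local case* (following [P]). Let $D'$ be a central division algebra of degree $N$ over $E$. The Jacquet–Langlands correspondence [DKV], [B] is a bijection from the discrete series of $\bar H$ to the irreducible representations of $D'^\times/E^\times$. It commutes with duality and sends the Steinberg representation to the trivial one.

Let $r$ be the order of the residue field of $E$. The group $D'^\times/E^\times$ has a normal pro-$p$ subgroup of index $N(1+r+\dots+r^{N-1})$, which is odd. Since $p$ is odd, all its finite continuous quotients have odd order. By Burnside's theorem, its only self-dual irreducible representation is trivial. So $\tau\otimes\eta$ is the Steinberg representation, which is not supercuspidal because $m>1$. ∎

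## 6. The types ${}^2A_5(2)$ and ${}^2A_8(2)$

We finish Theorem 1(4). Let $V^\flat$, $Q^\flat$, $P^\flat$ belong to the factors of these two types. The centre of $G^\flat$ has character group $Y=(X\cap V^\flat)/Q^\flat$.

For the real data of Section 4, $\Delta$ is a 3-group by (3). It therefore acts trivially on $V_0$, and lies in the product of the groups $\Gamma_i$ of order 3. By (1), the map $w\mapsto wx-x$ identifies this product with the 3-torsion subgroup $(P^\flat/Q^\flat)[3]$. Hence $\Delta\cong Y[3]$, and $R$ is irreducible if $3\nmid|Y|$.

Conversely, let $R(\phi,x)$ be any self-dual DL representation. Consider a factor of type ${}^2A_{n-1}(2)$ with $n\le9$. On it, $\phi=-v$, where $v\in S_n$ has only odd cycles. Let $y\in(\mathbb Q/\mathbb Z)^n$ be the corresponding component of $x$. Its coordinates are distinct by (DL2). Rationality and self-duality give
$$(2+v)y=a\mathbf 1,\qquad(1+u)y=b\mathbf 1,$$
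where $a,b\in\mathbb Q/\mathbb Z$, $\mathbf 1=(1,\dots,1)$, and $u\in S_n$ commutes with $v$. It follows that $2a=3b$. Adding $(b-a)\mathbf 1$ to $y$ makes both right-hand sides zero.

The coordinates now form a set $\Sigma=-\Sigma$ that is a union of odd cycles under multiplication by $-2$. Its elements have odd order, so negation pairs off the cycles other than $\{0\}$. Since $n\le9$, these have length 1 or 3. Therefore
$$\Sigma\text{ is a union of some of }\{0\},\ \Sigma_1,\ \Sigma_3,\text{ of sizes }1,2,6.\tag{4}$$

For $n=6$ or $9$, it follows that $\frac13$ is a period of $\Sigma$, and so of the original coordinate set. Translation by $\frac13$ commutes with $v$. As above, every element of $Y[3]$ then has the form $wx-x$ with $w\in W^\phi$. General position forces $Y[3]=0$. This completes the proof of Theorem 1. ∎

**Remark.** The error in [AM] for $\mathrm{SU}_6(2)$ is in the case $(k,q)=(3,2)$ of Proposition 5.2. The torus there is $\{(a,b)\in\mu_9^2:(ab)^3=1\}$, and the character is $a/b$. It is fixed by the nontrivial Weyl element $(a,b)\mapsto(a^4,b^7)$.

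## 7. Existence over local fields

We use standard Bruhat–Tits theory [KP]. For a facet $y$ of the reduced building, write $G_y\supset G_y^0\supset G_y^+$ for its stabilizer in $G(F)$, its parahoric subgroup, and the pro-$p$ radical of the latter. Let $\mathsf G_y$ be the connected reductive quotient.

Compact induction of a self-dual representation, when irreducible, is self-dual: sum the invariant bilinear form over the cosets.

### Depth zero

We recall two results.

**(MP)** Let $y$ be a vertex and $\rho$ a cuspidal representation of $\mathsf G_y(k)$. Any irreducible representation of $G_y$ containing the inflation of $\rho$ compactly induces to a depth-zero supercuspidal representation. Every depth-zero supercuspidal representation arises in this way, and it determines $(y,\rho)$ up to conjugacy [MP, §6].

**(K)** A maximally unramified elliptic maximal torus $S\subset G$ determines a vertex $y$ and an elliptic maximal torus $\mathsf S\subset\mathsf G_y$, with $\mathsf S(k)=S(F)_0/S(F)_{0+}$. All pairs $(y,\mathsf S)$ arise in this way. A character $\theta$ of $\mathsf S(k)$ is called *regular* if its stabilizer in $N_G(S)(F)/S(F)$ is trivial. It is then in general position, and the supercuspidal representations obtained from $\pm R_{\mathsf S}(\theta)$ are called regular [K, §3.4].

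If $G$ is quasi-split, it has a vertex $y$ that remains special over $F^{\rm ur}$. The absolute Weyl group of $\mathsf G_y$ is then the relative Weyl group of $G$ over $F^{\rm ur}$. Taking Frobenius fixed points gives $W(G,S)(F)=W(\mathsf G_y,\mathsf S)(k)$.

A factor of $G$ for which $H$ is unramified over $E$ contributes a factor of $\mathsf G_y$ of the same type. Any other factor contributes type $A_1$, $B_n$, $C_n$, $F_4$ or $G_2$.

*Proof of Theorem 2(1).* The first assertion follows from Theorem 1(1) and (MP). For the second, apply Theorem 1(1) at the vertex just described, in the quasi-split inner form of $G$. We get a pair $(S,\theta)$ with trivial stabilizer in the full rational Weyl group. Elliptic maximal tori transfer to every inner form, together with their Weyl groups [KV, Lemma 1.5.1]. The transferred torus is still maximally unramified, so the transferred character is regular. ∎

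*Proof of Theorem 2(3).* Choose $y$ as above, with one change. On factors of type ${}^2A_4(4)$ or ${}^2A_8(2)$, use the vertex at the other end of the local Dynkin diagram. Its reductive quotient has type ${}^2A_3(4)$ or ${}^2A_7(2)$, respectively. Section 4 now gives a self-dual DL representation $\rho=R(\phi,x)$ of $\mathsf G_y(k)$.

The stabilizer of $y$ in $G_{\rm ad}(F)$ is parahoric, as we check on each factor. At a vertex special over $F^{\rm ur}$, the stabilizer over that field is generated by the parahoric subgroup and the bounded part of a minimal Levi subgroup. In the adjoint group that Levi subgroup is an induced torus, so its bounded part lies in the parahoric subgroup. For the two unitary types, the component group embeds in the Frobenius invariants of $\mathbb Z/5$ or $\mathbb Z/9$. These vanish because Frobenius acts by $-1$.

Thus $G_y$ acts on $\mathsf G_y$ by inner automorphisms, which gives a homomorphism
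$$\iota:G_y\to(\mathsf G_y)_{\rm ad}(k).$$
In particular, the faithful action of $N_G(S)(F)/S(F)$ on $\mathsf S$ is through $W(\mathsf G_y,\mathsf S)(k)$. So general position implies regularity. By (MP), it remains to extend $\rho$ to a self-dual representation of $G_y$.

Suppose $\mathsf G_y$ has no factor of type $A_1(3)$. Then $(\phi,x)$ is a real datum, so it also defines a self-dual representation of $(\mathsf G_y)_{\rm ad}(k)$. By the character formula [DL, Thm. 4.2], this pulls back to $\rho$. Its pullback by $\iota$ is the required extension.

Otherwise $q=3$ and $G$ has a factor of $F^{\rm ur}$-rank one. By assumption, $G$ is then simply connected, or unramified with $y$ hyperspecial. In either case $G_y$ is the direct product of $G_y^0$ and a central lattice. Extend $\rho$ trivially on the lattice. ∎

### Residue characteristic two

We adapt the simple supercuspidal representations of Gross and Reeder [GR, §9]. For symplectic and general linear groups over dyadic fields, compare [HO]. When $p=2$, the inducing character can be chosen with values $\pm1$.

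*Proof of Theorem 2(4).* Let $N\subset G(F)$ be the normalizer of a maximal split torus. Let $C$ be an alcove in its apartment, and put $I=G_C^+$. By a *face* of $C$ we mean a facet of codimension one in its closure.

For a face $f$, let $a_f$ be the half-apartment that contains $C$ and is bounded by the wall through $f$. Let $U_f$ be the subgroup of the corresponding root group that fixes $a_f$. Bruhat–Tits theory gives the following:

- $G(F)=INI$.
- $N\cap I\subset G_f^+\subset I$, and $I/G_f^+$ is a nontrivial finite 2-group.
- $U_f$ lies in $I$ and maps onto $I/G_f^+$.
- $U_f\subset G_{f'}^+$ for every facet $f'$ in the interior of $a_f$.

Choose nontrivial characters $\chi_f:I/G_f^+\to\{\pm1\}$ and put $\chi=\prod_f\chi_f$. Then $\chi$ is nontrivial on every $U_f$ and trivial on $N\cap I$.

Let $N_\chi$ be the stabilizer of $(C,\chi)$ in $N$. The group $K=N_\chi I$ is open, contains the centre, and is compact modulo the centre. Extend $\chi$ to a character $K\to\{\pm1\}$ that is trivial on $N_\chi$.

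If only elements of $K$ intertwine this character, its compact induction is irreducible and supercuspidal [BH, §11.4]. It is then self-dual. Since $G(F)=INI$, it suffices to show that an element $n\in N$ with $nC\ne C$ cannot intertwine $\chi|_I$.

The alcove is a product of simplices, and $n$ acts isometrically on each corresponding factor of the apartment. Choose a simplex that $n$ moves, with incentre $o$ and inradius $r$. Its inward normals positively span, and $no\ne o$. So for some face $f$, the point $no$ lies inside $a_f$ at distance greater than $r$ from the bounding wall.

Every wall of the moved simplex is at distance exactly $r$ from $no$. Hence $nC$ and all its faces lie in the interior of $a_f$. It follows that $U_f\subset I\cap nIn^{-1}$ and that ${}^n\chi$ is trivial on $U_f$. Since $\chi$ is not, $n$ does not intertwine $\chi$. ∎

## 8. Why the local statement needs correction

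Each group below satisfies the hypotheses of [AM, Thm. 8.12(b)], but has no self-dual regular depth-zero supercuspidal representation. The hypothesis on tori [AM, Hyp. 8.6] holds whenever $S(F)_0/S(F)_{0+}$ is a direct factor of $S(F)_{\rm b}/S(F)_{0+}$, where $S(F)_{\rm b}$ is the maximal bounded subgroup.

The first two groups split over unramified extensions, so $S(F)_{\rm b}=S(F)_0$. They are simply connected, so $G_y=G_y^0$. By (MP), a self-dual depth-zero supercuspidal representation must then come from a self-dual $\rho$.

**An inner form.** Let $G(F)=\mathrm{SL}_3(D)$, with $D$ the quaternion division algebra. This has type $A_5$. At every vertex, $\mathsf G_y$ has type $A_2(q^2)$, so Theorem 1(2) rules out a self-dual $\rho$. The gap in [AM, Prop. 8.10] is that transfer to an inner form preserves $W(G,S)(F)$, but need not preserve $N_G(S)(F)/S(F)$.

**Type ${}^2A_5(2)$.** Let $G$ be the unramified quasi-split $\mathrm{SU}_6$ over $\mathbb Q_2$. The groups $\mathsf G_y$ are $\mathrm S(\mathrm U_a\times\mathrm U_{6-a})$ for $3\le a\le6$. None has a self-dual DL representation. Theorem 1(4) excludes $a=6$, and (4) in Section 6 excludes $a=4,5$. For $a=3$, it shows that both coordinate sets have period $\frac13$. The simultaneous translation fixes $x$ modulo $X=\mathbb Z^6/\mathbb Z\mathbf 1$, so $x$ is not in general position.

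**A ramified group with $q=3$.** Let $F=\mathbb Q_3$. Take the norm-one torus of $F(3^{1/4})/F$ and twist it by the unramified quadratic character, acting by inversion. In the resulting torus $T$, the subgroup $\mu_4$ has become constant; let $z\in T(F)$ generate it. Put
$$G=(\mathrm{SL}_2\times T)/\langle(-1,z^2)\rangle.$$
As $T$ is anisotropic over $F^{\rm ur}$, we have $\mathsf G_y=\mathrm{SL}_2$ at every vertex. The only DL representation of $\mathrm{SL}_2(\mathbb F_3)$ is nontrivial on $-1$. But $-1=z^2$ with $z$ central, so every self-dual irreducible representation of $G(F)$ is trivial on $-1$.

To check the hypothesis on tori, write $S=(S_1\times T)/\mu_2$, with $S_1\subset\mathrm{SL}_2$ unramified and elliptic. The quotient $S(F)/S(F)_{0+}$ is the prime-to-3 torsion of $S(F)$. Let $(a,b)$ lift such a torsion element. Inertia fixes $a$, hence also $b$. Thus $b\in\langle z\rangle$, and then $a\in S_1(F)$. The quotient is therefore $(\mathbb Z/4)^2/\langle(2,2)\rangle$, in which $S(F)_0/S(F)_{0+}\cong\mathbb Z/4$ is a direct factor.
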